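# A sharp threshold for $k$-equivalence of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two closed curves on a surface are $k$-equivalent if no curve with exactly $k$ self-intersections tells them apart by intersection number. We prove that on a closed surface, for all large $k$, a curve with at most $2k$ self-intersections is $k$-equivalent to no other curve, and that this fails for $2k+1$. For curves with at most $K$ self-intersections and $K$ large, the bound $17K$ of Parlier and Xu is thus replaced by the optimal bound $\lceil K/2\rceil$. It also follows that two distinct curves are $k$-equivalent for only finitely many $k$.

## 1. Introduction

Closed curves on a surface can be compared through their intersection numbers with other curves. For simple curves, finitely many such numbers suffice. For general curves, a theorem of Otal [9] says that all of them together suffice. The length equivalent curves of Horowitz and Randol [5, 12] show that intersection with simple curves is not enough (see Leininger [8]). This raises the question of how complicated the test curves have to be.

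Let $\Sigma$ be a closed orientable surface of genus $g\ge2$. A *$k$-curve* is a primitive curve with exactly $k$ self-intersections, and two curves are *$k$-equivalent* if they have the same intersection number with every $k$-curve. The notion is due to Kavi [6] for a pair of pants, and was developed on closed surfaces by Parlier and Xu [10]. They proved that $k$-equivalence implies $0$-equivalence, and that two distinct curves fail to be $k$-equivalent for infinitely many $k$. Quantitatively, two distinct curves with at most $K$ self-intersections fail to be $k$-equivalent for some $k\le17K$. They left the optimal constant open, and we know of no later improvement.

Our main result strengthens both of the last two statements.

**Theorem 1.1.** *There is $k_0=k_0(g)\ge 2$ such that, for every $k\ge k_0$, a curve with at most $2k$ self-intersections is not $k$-equivalent to any other curve.*

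The value of $k$ is prescribed here, and nothing is assumed about the second curve. The number $2k$ cannot be increased, even if smaller values of $k$ are allowed as well.

**Theorem 1.2.** *For every $k\ge1$ there are two distinct curves with $2k+1$ self-intersections which are $k'$-equivalent for all $k'\le k$.*

Together these give the following.

**Corollary 1.3.** *For $K\ge2k_0$, any two distinct curves with at most $K$ self-intersections are distinguished by a curve with at most $\lceil K/2\rceil$ self-intersections, and this bound is optimal. Any two distinct curves are $k$-equivalent for only finitely many $k$.*

We do not compute $k_0$, and we do not know whether Theorem 1.1 holds for small $k$. For small $K$ our results do not improve the bound of [10].

The proof treats curves as cyclic words and looks at a shortest word which occurs in them a different number of times. If that word is a single letter, each curve winds many times about both sides of a simple curve, and this is the source of the factor $1/2$. If it is longer, its middle part is repeated, and the repetition forces many self-intersections.

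Several ingredients are borrowed. Counting geodesics by an alternating sum of four intersection numbers goes back to Otal [9] and Bonahon [2]. Our metric comes from a theorem of Aougab, Gaster, Patel and Sapir [1], which builds on [13]. The division of repeats into triple, interlaced and inverted ones is familiar from work of Kotzig, Ukkonen and Pevzner on Eulerian circuits and string reconstruction [7, 14, 11]. Lemma 6.1 is a form of the Fine–Wilf theorem [4]. The curves in Theorem 1.2 are length equivalent pairs of Horowitz type.

**Organization.** Section 2 sets up the geometry. In Section 3 we show that $k$-equivalent curves also agree on many curves with fewer self-intersections. Section 4 turns curves into words. Sections 5 and 6 prove Theorem 1.1, and Section 7 proves Theorem 1.2.

## 2. Preliminaries

### 2.1. Curves and standing assumptions

Curves are essential, primitive and unoriented. We write $\operatorname{si}(\gamma)$ for the self-intersection number, and count intersections by pairs of branches.

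Until the end of Section 6 we suppose that Theorem 1.1 is false. Thus, for infinitely many $k$, there are distinct $k$-equivalent curves $\alpha,\beta$ with $\operatorname{si}(\alpha)\le2k$. All objects depend on $k$, the symbols $O$ and $o$ refer to $k\to\infty$, and we pass to subsequences freely. Put
$$f(\gamma)=i(\alpha,\gamma)-i(\beta,\gamma),\qquad L=\sqrt k\,\log k .$$

By [10, Theorem 1.1], $\alpha$ and $\beta$ are $0$-equivalent. Hence neither is simple. Indeed, a curve which is $0$-equivalent to a simple curve $\eta$ misses all simple curves disjoint from $\eta$. These fill $\Sigma\setminus\eta$, so the curve is $\eta$.

### 2.2. A metric adapted to $\alpha$

We refer to [3] for collars and for Bers' theorem. Given a hyperbolic metric and a pants decomposition, the *core* is the complement of the standard collars. A *cuff* is a lift $r\subset\mathbb H^2$ of a pants curve $a$, and we also write $a$ for a generator of its stabilizer. The *position* of a point relative to $r$ is its orthogonal projection to $r$, in units of the length of $a$.

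A geodesic passing through the collar of $r$ makes a *transit* if it crosses $r$, and a *turn* otherwise. The *winding* $m$ of a turn is the distance between the positions of the two endpoints of the geodesic. The *twist* $\tau$ of a transit is their signed difference. Up to $O(1)$, a turn has $m$ double points and a transit has none. Again up to $O(1)$, two passages through one collar meet
$$
\begin{array}{ll}
2\min(m,m') & \text{times for turns on the same side,}\\
0 & \text{times for turns on opposite sides,}\\
m & \text{times for a turn and a transit,}\\
|\tau-\tau'| & \text{times for two transits.}
\end{array}\tag{2.1}
$$

**Lemma 2.1.** *There are a metric and a pants decomposition whose curves have length $k^{-10}$, such that $\alpha$ has length $O(L)$, $\beta$ has length $O(k^3)$, and all windings and twists of $\alpha$ and $\beta$ are $O(k^2)$.*

*Proof.* By [1], a curve with $K\ge1$ self-intersections has length at most $C(g)\sqrt K$ in some hyperbolic metric. Take such a metric for $\alpha$, and a Bers pants decomposition. The core has bounded geometry, so $\alpha$ consists of $O(\sqrt k)$ pieces, each a bounded path near the core or a passage through a collar. By (2.1), the windings are $O(k)$ and the twists at any pants curve differ by $O(k)$. Give the pants curves length $k^{-10}$ and choose the gluings so that these twists are $O(k)$. Each piece then has a representative of length $O(\log k)$.

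Add to each pants curve a transverse simple curve of bounded twist. The resulting system cuts $\Sigma$ into discs of diameter $O(\log k)$. It meets $\alpha$, and hence $\beta$, $O(k^2)$ times. The bounds for $\beta$ follow. ∎

We keep this metric. A geodesic segment of length at most $1$ near the core meets a geodesic segment of length $l$ at most $O(l+1)$ times.

The *seams* cut each pair of pants into two hexagons. In a lifted pair of pants the hexagons are dual to a trivalent tree, so a geodesic reads a sequence of left and right moves. Call the sequence *tame* if no move is repeated four times in a row.

### 2.3. Gates

The lifts of $\alpha$ and $\beta$ are called *lines*, and are counted with signs $+1$ and $-1$ respectively. Let $\Delta(p,q)$ be the signed number of lines separating $p$ from $q$.

A *gate* is a unit tangent vector $v$, based off $\alpha\cup\beta$, with a small $\delta>0$ such that no line has a tangent vector within $\delta$ of $\pm v$. Put $\theta=\delta/C_0$, where $C_0$ is a large absolute constant. A *block* is a geodesic segment between two gates which, for each of them, makes an angle at most $\theta$ with $\pm v$ and has length at least $\log(1/\theta)$. A *chain* is a sequence of blocks, each continuing the previous one through a gate. A *cap* is a block that leaves a gate and returns to it on the same side.

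**Lemma 2.2.**

1. *If $\gamma$ is a closed chain, then $f(\gamma)$ is the sum of $\Delta$ over its blocks.*
2. *Let $p,p',q,q'$ be lifted gates such that the four segments from $\{p,p'\}$ to $\{q,q'\}$ are blocks, using one side of each gate. Let $p^*$ be the endpoint of the ray leaving $p$ on the other side, and similarly for the others. If $p^*,p'^*$ and $q^*,q'^*$ bound disjoint intervals $I$ and $J$, then*
$$\Delta(p,q)+\Delta(p',q')-\Delta(p,q')-\Delta(p',q)$$
*is $\pm2$ times the signed number of lines joining $I$ to $J$.*

*Proof.* A geodesic that meets a lifted chain twice has a tangent vector within $O(\theta)$ of each gate in between. So no line meets a lifted chain twice, which gives (1). The same applies to a block extended by the two rays. The contributions of the rays cancel in the alternating sum, which gives (2). ∎

There are exponentially many tame words of a given length, and the lines read only $O(k^3)$ of them. So some tame word of length $O(\log k)$ is read by no line. In each pair of pants, fix a generic tame geodesic reading such a word. Its tangent vector at the middle of the word is a gate with $\delta=k^{-O(1)}$, which we call *standard*.

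Beyond any lifted seam there is a lift of the standard gate, reached by a tame path of length $O(\log k)$ that ends with a long stretch of the gate's geodesic. We can therefore turn paths into blocks by adding such tame paths at their ends.

## 3. From $k$-curves to cheap curves

A closed chain is *cheap* if it passes through a standard gate and is homotopic, with its gates fixed, to a piecewise geodesic curve of length $O(L)$ with at most $(1-\varepsilon)k$ double points. Here $\varepsilon>0$ is independent of $k$.

### 3.1. The padding lemma

**Lemma 3.1 (The padding lemma).** *If $\gamma_0$ is cheap and $k$ is large, then $f(\gamma_0)=0$.*

*Proof.* We add caps to $\gamma_0$ and permute their ends until there are exactly $k$ self-intersections.

*The caps.* Let $v$ be a standard gate on $\gamma_0$. Let $\rho$ be the geodesic obtained from the tame geodesic of $v$ by inserting one period of $\gamma_0$. In the same pair of pants, take a geodesic which is tame except for one run of nine left moves. By counting, we can arrange that a word of length $O(\log k)$ centered on this run is read by none of $\alpha,\beta,\rho$. The tangent vector at the middle of the run is a gate $v'$, with $\delta=k^{-O(1)}$ so small that any geodesic passing within $\delta$ of it reads this word.

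On each side of $v'$, choose $k$ distinct tame words of a common length $O(\log k)$. For each word form a cap as follows: follow the geodesic of $v'$ for long enough, read the word, go once around a pants curve, and come back the same way.

In one cap $z_0$, replace the loop around a pants curve by a tame loop through $v$. This loop follows the geodesic of $v$, on both sides, for longer than the word defining $v'$. Let $z_1$ be the block obtained by inserting $\gamma_0$ into $z_0$ at $v$. By Lemma 2.2,
$$\Delta(z_1)=\Delta(z_0)+f(\gamma_0).$$
All caps except $z_1$ are called *short*. We never use $z_0$ and $z_1$ together. By construction, the two ends of each cap are adjacent in the angular order at $v'$, and no cap comes within $\delta$ of $\pm v'$ except at its ends.

*Counting double points.* Choose $d\ge4$ caps on each side. Match the $2d$ ends on one side with the $2d$ ends on the other so as to obtain a single closed chain $\gamma$.

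Two lifts of $\gamma$ meet at most once. Indeed, suppose that they meet at two consecutive points. If one lift had a gate between these points, the other would pass close to the same gate, and hence through it. So both lifts follow the geodesic between the two points and share a cap. This is impossible, as each cap is used once. For the same reason two lifts are never asymptotic. Thus $\gamma$ is primitive and in minimal position, and
$$\operatorname{si}(\gamma)=c+\operatorname{inv}.$$
Here $c$ counts the remaining double points and does not depend on the matching, while $\operatorname{inv}$ is the number of inversions of the matching.

We claim that $\operatorname{inv}$ takes every value in $[2d,d^2]$. Consider two operations on one side of the gate, both of which preserve connectedness. Exchanging the two ends of a cap changes $\operatorname{inv}$ by exactly $1$, independently for the $d$ caps, so these exchanges produce an interval of $d+1$ values. Exchanging two adjacent caps shifts this interval by at most $4$. The matching $i\mapsto i+1 \pmod{2d}$ is connected and has $2d-1$ inversions. The two operations lead from it to its mirror image, which has $(2d-1)(d-1)\ge d^2$ inversions. The claim follows.

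Consequently, if $c+2d\le k\le c+d^2$, then some matching gives a $k$-curve, and the sum of $\Delta$ over the chosen caps is zero.

*Conclusion.* As long as $d=O(\sqrt k)$, adding a pair of short caps increases $c$ by $O(L\log k)$. For $d=\lceil k^{0.3}\rceil$ we have $c+d^2\le(1-\varepsilon)k+o(k)$, whether or not $z_1$ is used. Add pairs until $c+d^2/2\ge k$ for the first time. As $L\log k=o(d^2)$, we then have $k=c+(\frac12+o(1))d^2$. So the sum of $\Delta$ vanishes, and it still vanishes after adding any further pair of short caps.

It follows that $\Delta(z)+\Delta(z')=0$ for any short caps $z,z'$ on opposite sides. Using a collection that contains $z_1$, we get $\Delta(z_1)+\Delta(z')=0$ too. Hence $\Delta(z_1)=\Delta(z_0)$. ∎

### 3.2. The winding lemma

A lifted standard gate $p$ is *near* a cuff $r$ if it is reached from $r$, inside an adjacent lifted pair of pants, by boundedly many turns of winding $o(k)$ and tame paths of length $O(\log k)$.

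For a line $\ell$ disjoint from $r$, let $m_p(\ell)$ be the number of points $a^ip$ that $\ell$ separates from $r$. If $\ell$ is on the side of $p$, this is its winding up to $O(1)$. Put
$$C_j(p)=\sum\pm\,(m_p(\ell)-j)_+ ,$$
where the sum runs over the $\langle a\rangle$-orbits of such lines, with their signs. This is the signed number of lines separating both $p$ and $a^jp$ from $r$.

**Lemma 3.2 (The winding lemma).** *Let $p,q$ be near $r$, on opposite sides, and fix $\varepsilon>0$. Then $C_j(p)=-C_{j'}(q)$ for $1\le j,j'\le(1-\varepsilon)k$. In particular, for $j$ in this range, $\alpha$ and $\beta$ have equally many orbits with $m_p>j$.*

*Proof.* Let $H(p)$ be the signed number of lines disjoint from $r$ that separate $p$ from $r$. Lines crossing $r$ contribute $jf(a)=0$ to $\Delta(p,a^jp)$. So
$$\Delta(p,a^jp)=2H(p)-2C_j(p).$$

Let $J=k^5$. Since $J$ exceeds all twists, the total contribution of lines crossing $r$ to $\Delta(p,a^Jq)+\Delta(p,a^{-J}q)$ is $2Jf(a)=0$. So this sum equals $2H(p)+2H(q)$.

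Fix short caps on the far sides of $p$ and $q$, and let $\Phi_p,\Phi_q$ be their values under $\Delta$. The block $[p,a^jp]$ followed by the cap at $p$ is cheap. So is the chain made of two copies of $[p,a^{\pm J}q]$ and both caps. By Lemma 3.1,
$$\Delta(p,a^jp)=-\Phi_p,\qquad \Delta(q,a^{j'}q)=-\Phi_q,\qquad 2\Delta(p,a^{\pm J}q)=-\Phi_p-\Phi_q .$$
These equations give $C_j(p)+C_{j'}(q)=0$. For the last assertion, take the difference of consecutive values of $j$, with a smaller $\varepsilon$. ∎

## 4. Curves as words

### 4.1. Stations and letters

By (2.1), $\alpha$ has $O(k^{0.3})$ turns of winding at least $k^{0.4}/2$. So there is $N\in[k^{0.4},2k^{0.4}]$ such that no winding of $\alpha$ is within $2k^{0.05}$ of $N$. By Lemma 3.2, no winding of $\beta$ is within $k^{0.05}$ of $N$. We consider only geodesics with this last property.

A cuff is *heavy* for a geodesic if the geodesic crosses it or turns about it with winding greater than $N$. The *stations* of the geodesic are its heavy cuffs, together with the seams it crosses that do not end on a heavy cuff. They come in a natural order.

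Up to deck transformations, a *link* is a pair of consecutive stations and a *letter* is a triple. A letter leads from one link to the next. It is *heavy* if its middle station is a cuff, in which case it is a turn or a transit. Otherwise it is *light*. A *word* is a sequence of consecutive letters, and a word of length zero is a link. No word equals its own inverse, since $\pi_1(\Sigma)$ is torsion-free.

Thus $\alpha$ and $\beta$ become distinct primitive cyclic words, up to inversion. Let $\mu(w)$ be the number of occurrences of $w^{\pm1}$ in $\alpha$ minus the number in $\beta$.

The heavy letters that can follow a given link are ordered by their forward endpoints. First come the turns in one direction, by increasing winding, then the transits, and then the turns in the other direction, by decreasing winding. Letters preceding a link are ordered in the same way.

**Lemma 4.1.** *Consider a lifted word whose first and last stations are not two seams ending on a common cuff. The lines reading it are exactly those going from an interval $I$ to a disjoint interval $J$. The ends of $I$ and $J$ can be taken of the form $p^*$, where $p$ is a standard gate reached from the first or last link by a turn of winding at most $N+O(1)$ and a tame path.*

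We call these gates the *corners* of the word.

*Proof.* Let $x,y$ be the first and last stations. Consider the position of the forward endpoint of a line relative to $x$, or, if $x$ is a seam, relative to its two cuffs. For lines having $y$ as a station after $x$, this position is determined up to $O(1)$. So having $x$ as a station is a condition on the backward endpoint alone. It must lie in an interval $I$ whose ends are at distance $N$ from the positions just described. The interval $J$ is found in the same way. By the choice of $N$, the ends can be moved by $O(1)$ without affecting any line.

The winding at every cuff between $x$ and $y$ is also determined up to $O(1)$. So all these lines have the same intermediate stations. ∎

### 4.2. Counting intersections

Give each link a base point in the core, in a hexagon adjacent to both its stations. Represent a word by the geodesic segment between the base points of its first and last links. Let $\kappa(w,w')$ count the crossings of two such segments, and let $Q(w)=\frac12\kappa(w,w)$ count double points. All our words have segments of length $O(L)$.

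If $w=w_1w_2$, then
$$\kappa(w,w')=\kappa(w_1,w')+\kappa(w_2,w')+O(NL).\tag{4.1}$$
To see this, join the base point of the common link to the segment of $w$ by an arc that follows a seam to depth at most $\log N+O(1)$ in a collar. The segment of $w'$ crosses this arc $O(NL)$ times. Any other lift contributing to the error ends in the triangle formed by $w,w_1,w_2$, and there are $O(L)$ such lifts. Similarly $Q(\alpha)=\operatorname{si}(\alpha)+O(NL)$, where $\alpha$ stands for one period.

We extend $\kappa$ bilinearly to formal *sums* of words, identifying $w$ with $w^{-1}$ and $w_1w_2$ with $w_1+w_2$. We write $X\le Y$ if $Y-X$ is a sum of words. Every such relation below uses $O(\log k)$ words and subdivisions, so the total error from (4.1) is $o(k)$.

We now divide $\kappa$ and $Q$ by $k$ and pass to the limit. Then $\kappa$ is nonnegative and bilinear, $Q$ is monotone, and
$$Q(\alpha)\le2 .$$
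For a turn $h$, let $m(h)$ be the limit of its winding divided by $k$. Call $h$ *deep* if $m(h)>0$, and *shallow* otherwise. A light letter $h$ has $\kappa(h,\cdot)=0$. For a heavy letter, $\kappa(h,\cdot)$ is given by (2.1). In particular, replacing a turn by one of smaller winding on the same side does not increase $\kappa$.

A *return* for $w$ is a sum $\rho$ of transits forming a simple path, in the dual graph of the pants decomposition, from the end of $w$ to its start. Define
$$\operatorname{cost}(w)=Q(w)+\min_\rho\kappa(w,\rho).$$
A sum is *closed* if its transits form a cycle modulo $2$ in the dual graph. For a pants curve $a$, let $Q_a(w)$ be the part of $Q(w)$ lying in its collar. Let $R_a(w)$ be the minimum of $\kappa(w,t)$ over transits $t$ at $a$. Call $a$ *odd* or *even* for $w$ according to the number of transits of $w$ at $a$.

**Lemma 4.2.**

1. *We have $R_a(w)\le Q_a(w)$. If $a$ is odd, some transit $t$ of $w$ at $a$ has $\kappa(w,t)\le\frac23Q_a(w)$.*
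2. *We have $\operatorname{cost}(w)\le\frac53Q(w)$.*
3. *If $w\le Z$ and $Z$ is closed, then $\operatorname{cost}(w)\le Q(Z)$.*
4. *If $w\le Z_1$ and $w\le Z_2$, where $Z_1,Z_2$ are closed and $Z_1+2Z_2\le2\alpha$, then $\operatorname{cost}(w)\le\frac89$.*
5. *If the letters $t,t'$ both follow, or both precede, the same link, then for every sum $X$ one of $Q(X+2t)$ and $Q(X+2t')$ is at most $Q(X+t+t')$.*

*Proof.* (1) If $w$ has a transit at $a$, that transit crosses $w$ at most $Q_a(w)$ times. If it has none, $R_a(w)$ is the total winding of the turns, which is at most $Q_a(w)$. With exactly one transit, $Q_a(w)$ is at least twice the total winding. With three or more transits, average over three of them.

(2) There is a return using only odd pants curves. Apply (1).

(3) The sum $Z-w$ contains a return.

(4) Choose returns $\rho_i\le Z_i-w$. Then
$$8\ge Q(3w+\rho_1+2\rho_2)\ge9Q(w)+3\kappa(w,\rho_1+2\rho_2)\ge9\operatorname{cost}(w).$$

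(5) For two turns, take the one of smaller winding. In all other cases $Q(t)+Q(t')\le\kappa(t,t')$ by (2.1), so the average of the two quantities is at most $Q(X+t+t')$. ∎

### 4.3. The box lemma

**Lemma 4.3 (The box lemma).** *If $\operatorname{cost}(w)<1$, then $\mu(w)=0$. If moreover $w=vt$ with $t$ heavy, then*
$$\sum_{t'<t}\mu(vt')=\sum_{t'\le t}\mu(vt')=0 .$$
*The same holds for a heavy first letter, and for both ends at once.*

*Proof.* Suppose first that Lemma 4.1 applies. Take the four blocks joining the corners of $w$, and close them all with the same block, which follows an optimal return. The paths to the corners add $O(NL)$ double points, so the four closed chains are cheap. By Lemma 3.1 the four blocks have the same value of $\Delta$. Lemma 2.2 then gives $\mu(w)=0$.

For the partial sums, replace one corner of $vt$ by the outer corner of $v$. If $t$ is a transit, first continue the path to that corner through a copy of $t$, so that all four blocks still join the same gates. The chains remain cheap.

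Finally, suppose that the end stations of $w$ are seams ending on a common cuff. Extend each occurrence in both directions to the first stations that are not such seams. This writes $\mu(w)$ as a sum over words of cost zero to which Lemma 4.1 applies. ∎

## 5. Comparing letters

This is the step where the exact bound $2k$ is used.

**Proposition 5.1.** *Every letter $h$ has $\mu(h)=0$.*

*Proof.* Suppose that $\mu(h)\ne0$. Light letters and transits have cost zero, so $h$ is a turn with $m(h)\ge1$. Let it turn about the cuff $r$, a lift of $a$.

*Two deep turns.* By (2.1), $\alpha$ has at most one turn of winding above $0.8k$ on each side of $a$. By Lemma 3.2, each of $\alpha,\beta$ therefore has exactly one on the side of $h$, and it has $m\ge1$. Let $\ell_\alpha,\ell_\beta$ be lines making these turns about $r$.

Apply the partial sums of Lemma 4.3 to a transit ending in a given link. Only the two deep turns can contribute. So these turns, read in the same direction along $r$, end in the same link. This holds for both directions, so the two letters differ by a nonzero number $d$ of full windings.

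Let $p$ be a corner of a link from $r$ to an adjacent cuff, lying at the end of that cuff. Then $m_p$ depends only on the letter, so $m_p(\ell_\alpha)-m_p(\ell_\beta)=d$. By Lemma 3.2, this holds for every $p$ near $r$ on this side, and $C_j=-d$ on the other side. So both curves also have a turn with $m\ge1$ on the other side, and there the difference is $-d$.

Since $Q(\alpha)\le2$, the curve $\alpha$ has no transit at $a$, and its other turns about $a$ are shallow. The same holds for $\beta$, by $0$-equivalence and Lemma 3.2.

*An exact test.* Consider either side of $a$, with its lines $\ell_\alpha,\ell_\beta$. In the adjacent pair of pants, let $\eta$ be the simple orthogeodesic from this side of $a$ to itself. The lifts of $\eta$ leaving $r$ start at the positions $i/2$, $i\in\mathbb Z$. Let $p_i$ be their midpoints.

No line makes deep turns at both ends of a lift of $\eta$. Otherwise its curve would consist of $\eta$ and one turn, and would have no deep turn on the other side. So for some $W=o(k)$, the tangent to $\eta$ at its midpoint is a gate with $\delta=1/W$. In particular, the endpoints of $\ell_\alpha$ and $\ell_\beta$ have positions at distance at least a constant times $1/W$ from $\frac12\mathbb Z$.

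Let $n_\alpha$ and $n_\beta$ be the numbers of points $p_i$ that these lines separate from $r$. Place standard gates just beyond turns of winding $\sqrt{kW}$ at the far ends of the lifts of $\eta$. These gates are near $r$, and our two lines separate them from $r$ exactly when they separate the corresponding $p_i$. Hence $n_\alpha-n_\beta=2d$ on one side of $a$, and $n_\alpha-n_\beta=-2d$ on the other.

Put $j_0=\lfloor k/20\rfloor$. For $j\ge j_0$, the segment $[p_i,p_{i+2j+1}]$ is a block, and it projects to a closed chain $\gamma_{i,j}$. This curve follows $\eta$ once and winds $j+\frac12$ times about $a$, so it is a $j$-curve. As in Lemma 3.2,
$$f(\gamma_{0,j})+f(\gamma_{1,j})=2H(p_0)+2H(p_1)-2\big[(n_\alpha-2j-1)_+-(n_\beta-2j-1)_+\big].\tag{5.1}$$

The left side vanishes for $j=k$ by hypothesis. It also vanishes for $j=j_0$. To see this, take a closed chain going from the gate on $\eta$ to a standard gate and back, each time through a turn of winding $j_0$. It is cheap, and it stays cheap when $\gamma_{i,j_0}$ is inserted, since three such turns give $9j_0+o(k)$ double points. So $f(\gamma_{i,j_0})=0$ by Lemmas 2.2 and 3.1.

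The bracket in (5.1) equals $n_\alpha-n_\beta\ne0$ for $j=j_0$. It has the same value for $j=k$, which forces $n_\alpha,n_\beta\ge2k+1$. Therefore $n_\alpha\ge2k+1$ on both sides of $a$, and $n_\alpha\ge2k+3$ on one of them.

*Too many double points.* The line $\ell_\alpha$ crosses $a^i\ell_\alpha$ for $1\le i<n_\alpha/2$, and the overlap of their position intervals contains a point of $\frac12\mathbb Z$.

We claim that $r$ is the only cuff at which both lines make deep turns. At any other such cuff, both lines would have an endpoint within $O(1/k)$ of its position. These would be the two ends of the overlap. They would then be within $O(1/k)$ of $\frac12\mathbb Z$, which we have excluded.

So these pairs of lines, taken over both sides of $a$, are pairwise inequivalent under $\pi_1(\Sigma)$. This gives $\operatorname{si}(\alpha)\ge k+(k+1)$, a contradiction. ∎

## 6. Comparing words

Since $\alpha\ne\beta$, some word has $\mu\ne0$. By Proposition 5.1, a shortest one has the form $sut$, where $s,t$ are letters and $u$ has length $n\ge0$. Fix $u$ and put
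$$M(s,t)=\mu(sut).$$
By minimality, all row and column sums of $M$ vanish.

The word $sut$ is *unbalanced* if $M(s,t)\neq0$, and *positive* if $M(s,t)>0$. By Lemma 4.3, unbalanced words have cost at least $1$. The letters indexing nonzero rows and columns are the left and right *candidates*. All of them occur in $\alpha$.

At a heavy end of $u$, the partial sums of $M$ are constant on the *gaps* between consecutive candidates. Lemma 4.3 lets us test a gap with any letter lying in it or bounding it.

### 6.1. The interlacing lemma

**Lemma 6.1.** *Let $c,c'$ be closed words such that $c^\infty$ begins with $Vt$ and $c'^\infty$ begins with $Vt'$, where $t\ne t'$. Let $s'$ be the last letter of $c'$. Then $|V|+2\le|c|+|c'|$ and $s'Vt\le c+c'$.*

*Proof.* The word $cc'V$ begins with $cV$, hence with $Vt$. Likewise $c'cV$ begins with $Vt'$. So $cc'$ and $c'c$ first differ at place $|V|+1$. They contain the same letters, so they also differ at a later place. Thus $Vt$ is a proper prefix of $cc'$, whose last letter is $s'$. ∎

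**Lemma 6.2 (The interlacing lemma).** *Let $A,B,C,D$ be nonempty words and let $u,v$ have length $n$. Suppose that*

- *$Av$ and $Cv$ begin with $ut$ and $ut'$, where $t\ne t'$;*
- *$Bu$ and $Du$ begin with $v$;*
- *$B$ and $D$ end with letters $s\ne s'$.*

*Put $Z=A+B+C+D$. Then either $2u+s+s'+t+t'\le Z$, or some $w\in\{s,s'\}\,u\,\{t,t'\}$ satisfies $w\le Z_1$ and $w\le Z_2$ for closed sums with $Z_1+2Z_2\le2Z$. The proof uses $O(\log (n+2))$ subdivisions.*

*Proof.* By symmetry, assume $|A|\le|C|$ and $|B|\le|D|$. Put $x=AB$ and $P=|x|$. Then $x^\infty$ begins with $ut$.

If $n\le P-2$, then $sut\le x$ and $s'ut'\le CD$, and the first alternative holds. So assume $n\ge P-1$. Then $A$ is a prefix of $C$ and $B$ is a prefix of $D$. Write $C=Ac$ and $D=Bd$. The words $c,d$ are closed, and they are nonempty because $t\neq t'$ and $s\ne s'$. We have $Z=2x+c+d$.

*Case $n=P-1$.* Here $x=ut$ and $s=t$. We have $s'ut'\le CD=x+c+d$, and both $s'$ and $t'$ differ from $t$. So $s'+t'\le c+d$, which gives the first alternative.

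*Case $P\le n\le2P-2$.* Write $u=xV$ and take $w=sut=x+sVt$. As $w$ is a factor of $x^\infty$ of length at most $2P$, we have $w\le2x$.

The words $u$ and $du$ agree on their first $n-|B|>|V|$ letters, so $d^\infty$ begins with $Vt$. The word $v$ begins with $BVt$ and $cv$ begins with $BVt'$, so $c^\infty$ begins with $BVt'$. Apply Lemma 6.1 to $d$ and the corresponding rotation of $c$, which ends with $s$. This gives $sVt\le c+d$. The second alternative holds with $Z_1=2x$ and $Z_2=x+c+d$.

*Case $n\ge2P-1$.* The powers of $BA$ and $BC$ are different and share the prefix $Bu$. The powers of $AB$ and $AD$ are different and share the prefix $Av$. So Lemma 6.1 gives $|C|,|D|\ge n+2-P$.

Let $i\ge1$ be maximal with $n-iP\ge P-1$. We can write
$$u=x^iu_1,\quad v=(BA)^iv_1,\quad C=x^iC_1,\quad D=(BA)^iD_1,$$
with $C_1,D_1$ nonempty. By periodicity, $u_1$ and $v_1$ are prefixes of $u$ and $v$. So $A,B,C_1,D_1,u_1,v_1$ satisfy the hypotheses with the same four letters, and $|u_1|\le\frac23n$. This reduction removes $x^i$ from $u$ and $2x^i$ from $Z$. Either alternative for the new data implies the same one for the old, after adding $x^i$ to $Z_1$ and $Z_2$. We conclude by induction. ∎

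### 6.2. Disjoint occurrences

**Lemma 6.3.** *There are no unbalanced words $w_1=s_1ut_1$ and $w_2=s_2ut_2$ with $w_1+w_2\le\alpha$, even if light end letters are disregarded.*

*Proof.* Put $z_i=s_i+t_i$. Then
$$4Q(u)+2\kappa(u,z_1+z_2)+Q(z_1)+Q(z_2)+\kappa(z_1,z_2)\le2.\tag{6.1}$$

Call $z_i$ *exceptional* if both ends of $u$ lie on the same side of one pants curve, $u$ has no transit there, and $z_i$ consists of a turn and a transit. In that case let $e_i$ be the value of $m$ on the turn. Otherwise put $e_i=0$. We claim that
$$\operatorname{cost}(w_i)\le\tfrac53Q(u)+2\kappa(u,z_i)+Q(z_i)+e_i.\tag{6.2}$$

Choose a return through pants curves that are odd for $w_i$. At a curve that is also odd for $u$, use the transit of $u$ given by Lemma 4.2(1). At any other, exactly one end letter is a transit, and we use a copy of it. This copy may cross the other end letter, if that is a turn about the same curve. If $u$ has a transit there, these crossings are bounded by those of the turn with $u$. If the ends of $u$ are on opposite sides, $w_i$ needs no return at all. What remains is the exceptional case, and (6.2) follows.

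Suppose that $z_1$ is exceptional and $z_2$ consists of two turns. Then $\operatorname{cost}(w_2)=Q(w_2)$, $Q(z_1)=2e_1$ and $\kappa(z_1,z_2)\ge\frac12Q(z_2)$. Comparing term by term with (6.1),
$$0.3\operatorname{cost}(w_1)+0.7\operatorname{cost}(w_2)\le\tfrac{7}{15}\cdot2<1,$$
a contradiction. The same holds with the indices exchanged.

In all other cases $e_1+e_2\le\kappa(z_1,z_2)$. The two costs are at least $1$, so (6.1) and (6.2) must be equalities. Hence
$$Q(u)=0,\qquad \kappa(z_1,z_2)=e_1+e_2,\qquad 2\kappa(u,z_i)+Q(z_i)+e_i=1,$$
and $\alpha-w_1-w_2$ has zero intersection with $w_1+w_2$.

If $Q(z_i)=0$, Lemma 4.2(2) gives $\operatorname{cost}(w_i)\le\frac56$. So each $z_i$ contains a deep turn, or two transits at one pants curve with positive intersection. The second possibility would give $\kappa(z_1,z_2)>e_1+e_2$. So would deep turns of $z_1$ and $z_2$ on the same side of a pants curve. After renaming, $t_1$ and $s_2$ are therefore deep turns on different sides, $\kappa(z_1,z_2)=0$, and $s_1,t_2$ are shallow turns.

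Every right candidate other than $t_1^{\pm1}$ is now a shallow turn or a transit occurring in $u$. The partial sum of the row $s_1$ is nonzero on one of the two gaps next to $t_1$. That gap contains, or is bounded by, a letter $t$ which is either a shallow turn or a transit with $\kappa(u,t)=0$. Then $Q(s_1ut)\le\kappa(u,z_1)\le\frac12$, so $\operatorname{cost}(s_1ut)\le\frac56$. This contradicts Lemma 4.3. ∎

### 6.3. Occurrences in opposite directions

**Lemma 6.4.** *Let $\alpha'$ be a cyclic word which equals $\alpha$ as a sum and contains each positive word as often as $\alpha$ does. Then all occurrences of positive words in $\alpha'$ run in the same direction.*

*Proof.* Suppose not. Copies of $u$ and $u^{-1}$ cannot overlap or touch, since no word is its own inverse. So by Lemma 6.3, any two positive occurrences in opposite directions share a heavy end letter, as in $uhu^{-1}$. Such a letter is a turn.

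**Case 1. There are at least three positive occurrences.** Choose three, with $w_2$ opposite to $w_1$ and $w_3$. Then $w_2$ shares one end letter with each of the others. After renaming,
$$\alpha'=uhu^{-1}h'c,\qquad w_1=s_1uh,\quad w_2=h'^{-1}uh^{-1},\quad w_3=h'ut_3 .$$
Since $w_1$ and $w_3$ are not disjoint, $|c|\le n+1$, and $s_1,t_3$ are letters of $c$. By Lemma 6.3 they are the same letter $e$. We have $2u+e+h+h'\le\alpha$.

If $e$ is a turn, then $e,h,h'$ lie on one side of one pants curve. The word $w_i$ whose end letters have the two smallest windings needs no return. It has $9Q(w_i)\le Q(2\alpha)$, so its cost is at most $\frac89$.

If $e$ is a transit, then $h,h'$ lie on opposite sides, and $w_1,w_3$ need no return. Thus
$$2\le Q(w_1)+Q(w_3)=2Q(u)+\kappa(u,2e+h+h')+2m(h)+2m(h').$$
Comparing with $Q(2u+e+h+h')\le2$, we get $Q(u)=\kappa(u,h+h')=0$ and $m(h)=m(h')$. Moreover, the rest of $\alpha$ has zero intersection with $h+h'$.

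If $m(h)=0$, then $Q(w_2)=0$, a contradiction. Otherwise $u$ has no transit at this pants curve and $\kappa(u,e)=0$. All candidates other than $e,h^{\pm1},h'^{\pm1}$ are then shallow turns. So every gap is bounded by $e$ or by a shallow turn, and every partial sum of $M$ can be tested at cost zero. This gives $M=0$, a contradiction.

**Case 2. There are exactly two positive occurrences.** Then $M$ has four nonzero entries, all $\pm1$. At an end with a shared turn $h$, the candidates are $h$ and $h^{-1}$, and all transits lie in the gap between them.

If both ends have shared turns, put $v=u$ and $E=h+h'$. If only one has, say the right end, put $E=h$ and $v=su$, where the left candidate $s$ is chosen by Lemma 4.2(5). In both cases
$$Q(2v+E)\le2 .$$
Complete $v$ at each shared end either by the shared turn or by a transit realizing $R_a(v)$. By Lemma 4.3, every completion has cost at least $1$.

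Take two completions which make opposite choices at each shared end. If both ends are at the same pants curve, choose them so that this curve is even for both. Use returns through odd pants curves. Call a pants curve an *end curve* if a letter of $E$ turns about it. By (2.1), the sum of the two costs is at most
$$2Q(v)+\kappa(v,E)+Q(E)+2\sum_{a\text{ odd for }v\text{, or an end curve}}R_a(v)+\sum_{h\in E\text{ at a curve odd for }v}m(h).$$
At an odd curve, $m(h)\le\kappa(v,h)$. So by Lemma 4.2(1) this expression is at most $Q(2v+E)\le2$, and equality must hold throughout.

It follows that $Q_a(v)=0$ unless $a$ is an even end curve. It also follows that $\kappa(v,h)$ equals $m(h)$ at an odd end curve and $0$ at an even one. In particular $\kappa(v,h)=0$ for shallow $h$. If $E$ has no deep turn, then $\operatorname{cost}(v+E)\le\frac53Q(v)<1$. So $E$ has a deep turn, and $Q(v)<\frac12$.

Now complete $v$ by transits at the deep ends and by the shared turns at the shallow ends. Consider a deep end, at the pants curve $a$. If $R_a(v)=0$, we can cross back at no cost. If $R_a(v)>0$, then $a$ is even, and $v$ has no transit at $a$ and total winding zero on the side of $h$. So $v$ makes turns on the far side of $a$, and the added transit ends in a pair of pants that $v$ visits. We can return from there through pants curves crossed by $v$.

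Unless both ends are deep and lie at one curve with $R_a(v)>0$, this crosses each curve with $R_a(v)>0$ at most once. The cost is then at most $2Q(v)<1$, a contradiction.

In the remaining situation, $h$ and $h'$ are deep and lie on the same side of $a$, since $R_a(v)>0$. We have $v=u$ and $Q(u)+Q(E)=1$. Neither $\alpha$ nor $\beta$ has a transit at $a$, and their only deep turns on this side are $h$ and $h'$. Here we use a test in which a single turn serves both ends.

Let $r,r'$ be the first and last stations of a lift of $u$. Close up the arc from $r$ to $r'$ by $j$ windings about $a$, and call the result $\gamma_j$. Since $Q(E)>\max(m(h),m(h'))$, we can choose $j_0$ with
$$\max(m(h),m(h'))<\lim j_0/k<1-Q(u).$$
For $j\ge j_0$, the apex of the long turn of $\gamma_j$ is closer to its cuff than any line on that side. So $f(\gamma_j)=\Delta(r,r')$. A loop inserted at the apex creates one double point, so $\operatorname{si}(\gamma_{j+1})\le\operatorname{si}(\gamma_j)+1$. Since $\operatorname{si}(\gamma_{j_0})<k$ and $\operatorname{si}(\gamma_j)\to\infty$, some $\gamma_j$ is a $k$-curve. Hence $\Delta(r,r')=0$.

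Let $p$ and $p'$ be corners of $u$ at $r$ and $r'$. We take them to be lifts of one standard gate, reached from the same side, and let $\Phi$ be the value of $\Delta$ on a short cap on its other side. The block $[p,p']$ followed by this cap is cheap, so $\Delta(p,p')=-\Phi$. The chain stays cheap if we insert a turn of winding $j_0$ at $r'$, which gives
$$\Delta(p,r')+H(p')=-\Phi .$$
The same turn alone gives $2H(p')=-\Phi$. So $\Delta(p,r')=-\Phi/2$, and likewise $\Delta(r,p')=-\Phi/2$. Therefore
$$\Delta(r,r')+\Delta(p,p')-\Delta(p,r')-\Delta(r,p')=0 .$$
As in Lemma 2.2, the left side is $\pm2$ times the signed number of lines reading $u$ with a prescribed turning direction at each end. That number is an entry $\pm1$ of $M$, a contradiction. ∎

### 6.4. The proof of Theorem 1.1

By Lemma 6.4, we can orient $\alpha$ so that all positive occurrences run forwards. Since $M$ has zero row and column sums, its nonzero entries contain a cycle that alternates in sign and uses each of its rows and columns twice.

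**Case 1. The cycle has at least three positive entries.** We get three positive occurrences $w_i=s_iut_i$ with distinct $t_i$. Cut $\alpha$ at the starts of the three copies of $u$, so that $\alpha=c_1c_2c_3$ and $c_i^\infty$ begins with $ut_i$.

By Lemma 6.1, each sum $c_i+c_j$ with $i\neq j$ is a closed sum containing one of the three words. So $Q(c_i+c_j)\ge1$. The same lemma gives $|c_i|+|c_j|\ge n+2$. Since no two occurrences are disjoint, each $c_i$ has length at most $n+1$ and is a prefix of $ut_i$.

Let $c_1$ be the longest, and consider how many $c_i$ have length $n+1$.

- If at most one does, then $c_2,c_3\le c_1$. So $3(c_2+c_3)\le2\alpha$.
- If exactly two do, then $\alpha=c_3+2u+t_1+t_2$ with $c_3\le u$. By Lemma 4.2(5), one of $i=1,2$ has $Q(c_3+2u+2t_i)\le2$, and $3(c_3+c_i)\le2(c_3+2u+2t_i)$.
- If all three do, then $\alpha=3u+t_1+t_2+t_3$, and the $t_i$ are of one type because they join the same links. For turns, take the two smallest windings. Otherwise $Q(t_i)=0$, and $\sum_{i<j}Q(c_i+c_j)\le\frac43Q(\alpha)$.

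In each case some $Q(c_i+c_j)$ is at most $\frac89$, a contradiction.

**Case 2. The cycle has two positive entries.** Let $s_1ut_1$ and $s_2ut_2$ be the positive words, so that $s_2ut_1$ and $s_1ut_2$ are negative. By Lemma 6.3 their occurrences overlap. After renaming, $\alpha=xy$, where $x$ and $y$ start at the two copies of $u$ and $|x|\le n+1$. So $\alpha$ contains $s_1\,xu\,t_2$, in which $xu$ is a maximal factor of period $|x|$, and $s_2ut_1$ is a factor of $x^\infty$.

We now use that $\beta$ is connected. Call an *exit* an occurrence of a factor of $x^\infty$ of length $n+1$, followed by a letter that breaks the period. The curves contain $s_2u$ equally often, and $\beta$ contains $s_2ut_1$ more often. So $\beta$ has fewer exits after $s_2u$ than $\alpha$. There are two possibilities.

- $\alpha^{\pm1}$ has a second exit after $s_2u$.
- $\beta$ has no exit after $s_2u$. As $\beta$ contains both $s_2u$ and $s_1u$, it has some other exit. This ends in a word $vt$ with $|v|=n$ and $v\ne u$, and $vt$ also occurs in $\alpha^{\pm1}$.

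If $x$ is a power of a single letter $e$, only the first possibility can occur. Then $\alpha$ has two separate runs of $e^{\pm1}$ of length at least $n+1$. This gives $s_1ut_1+s_2ut_2\le\alpha$, contradicting Lemma 6.3.

Otherwise, both possibilities give a factor $v\ne u$ of $x^\infty$, of length $n$, such that $v$ or $v^{-1}$ starts at an interior point of $y$. Here we use that $x^\infty$ cannot contain both a word of length $n\ge|x|-1$ and its inverse, since they would overlap or touch. The word $v$ also starts at an interior point of $x$. Write $x=AB$ and $y=CD$ accordingly.

If $v$ itself starts at $D$, then Lemma 6.2 applies. Its first alternative contradicts Lemma 6.3. By Lemma 4.2(4), its second gives an unbalanced word of cost at most $\frac89$.

If $v^{-1}$ starts at $D$, view $\alpha$ as a closed walk in the graph whose vertices are the words of length $n$ and whose edges are the words of length $n+1$. It passes through $u,v,u,v^{-1}$ in this order. Replace the part from $v$ to $v^{-1}$ by its inverse. Writing $BCv^{-1}=vY$, this replaces $BC$ by $Y^{-1}$, which is the same sum. The transitions at $u^{\pm1}$ are unchanged. We obtain a cyclic word $\alpha'$ as in Lemma 6.4 with two positive occurrences in opposite directions. This last contradiction proves Theorem 1.1. ∎

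## 7. Being $k$-equivalent with $2k+1$ self-intersections

We now prove Theorem 1.2. Let $a$ be a nonseparating simple curve, and let $Y$ be a pair of pants having the two sides of $a$ as boundary curves. Write $\pi_1(Y)=\langle A,B\rangle$, where $A$ and $B$ are these two sides and $AB$ is the third boundary curve. The geodesic $A^mB^n$ spirals $m$ times about $A$ and $n$ times about $B$, and it has $m+n-2$ double points.

Put $m=k+1\ge2$ and
$$\alpha=A^{m+1}B^m,\qquad\beta=A^mB^{m+1},\qquad w=A^mB^m .$$
The curves $\alpha,\beta$ are distinct and have $2k+1$ self-intersections. Let $\gamma\ne a$ be a curve with $\operatorname{si}(\gamma)\le m-1$; the curve $a$ itself misses both $\alpha$ and $\beta$. We will show that
$$i(\gamma,\alpha)=i(\gamma,w)+i(\gamma,a).\tag{7.1}$$
By symmetry the same formula holds for $\beta$, which proves the theorem. Let $\ell,r,r'$ be the axes of $w,A,B$.

**Lemma 7.1.** *No lift of $\gamma$ separates $\ell$ from $r$.*

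*Proof.* The statement is topological, so we may take the boundary of $Y$ very short. In the cusped limit we have $A(z)=z+2$ and $B(z)=z/(1-2z)$, and $\ell$ has endpoints $x=m-\sqrt{m^2-1}$ and $y=m+\sqrt{m^2-1}$. For $1\le i\le m-1$, it crosses $A^i\ell$ at height $\sqrt{m^2-1-i^2}>1$. So for short boundary these $m-1$ crossings lie in the standard half-collar of $r$.

Suppose that a lift $\ell'$ of $\gamma$ separates $\ell$ from $r$. Its projection to $r$ is longer than that of $\ell$, so its crossings with $A\ell',\dots,A^{m-1}\ell'$ are closer still to $r$. This gives $m-1$ double points of $\gamma$ in that half-collar. We will find one more.

Suppose that $\ell'$ crosses $A^m\ell'$. A generator $h$ of its stabilizer and the element $A$ freely generate a free group. So the double cosets $\langle h\rangle A^{\pm i}\langle h\rangle$, $1\le i\le m$, are distinct, and $\gamma$ has at least $m$ double points.

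Otherwise one endpoint of $\ell'$ lies between $A^{-m}y$ and $x$, in the interval containing the ends of $r'$. Note that $A^{-m}\ell=B^m\ell$. So $\ell'$ either crosses $r'$, or separates $r'$ from $\ell$ or from $B^m\ell$. In the first case $\gamma$ has a transit at $a$, which crosses the turn found above. In the second, the same computation gives $m-1\ge1$ double points in the other half-collar. In every case $\operatorname{si}(\gamma)\ge m$, a contradiction. ∎

Smoothing the innermost loop of $\alpha$ about $A$ splits it into $w$ and $a$. This gives the inequality $\ge$ in (7.1).

For the reverse inequality, consider choices $o$ of a side for each lift of $\gamma$. Let $d(o,o')$ be the number of lifts on which two choices differ. If $o$ is at finite distance from the choice defined by a point, then iteration shows that $i(\gamma,h)\le d(o,ho)$ for all $h$. Equality holds under two conditions:

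- for each lift missing the axis of $h$, the choice $o$ takes the side containing the axis;
- in each $\langle h\rangle$-orbit of lifts crossing the axis, $o$ takes the forward side up to some point and the backward side afterwards.

Fix a generic point $p\in r$. For a lift missing $\ell$, let $o$ take the side containing $\ell$. For a lift crossing $\ell$, let it take the side containing $p$. Both conditions clearly hold for $w$. For $A$, the first condition follows from Lemma 7.1. The second holds because each $\langle A\rangle$-orbit of lifts crossing $r$ is a nested family, in which the members crossing $\ell$ form an interval. Therefore
$$i(\gamma,\alpha)\le d(o,Aw\,o)\le d(o,Ao)+d(o,wo)=i(\gamma,a)+i(\gamma,w).$$
This proves (7.1) and Theorem 1.2. ∎
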